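# Convex transport costs in the central limit theorem: small constants, arbitrary costs and the exact tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound convex transport costs between a sum of independent random variables and the Gaussian law with the same variance. For costs with concave derivative we prove a one-term inequality that improves the main theorem of Dedecker, Merlevède and Rio for every distribution, and does not require identical distributions. We also give an explicit bound for every even convex cost, and prove the quadratic case of their conjecture that the constant in the Rio–Bobkov inequality is less than 1. For i.i.d. summands and costs of power-type growth with exponent greater than 1, we find the necessary and sufficient condition for the cost to stay bounded.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent and centered, with variances $\sigma_i^2\in(0,\infty)$. Put $S=\sum X_i$ and $B^2=\sum\sigma_i^2$, and let $G\sim N(0,B^2)$. A *cost* is an even convex function $\psi:\mathbb R\to[0,\infty)$ with $\psi(0)=0$. Let $\kappa_\psi$ be the infimum of $E\psi(S-G)$ over all couplings, and write $\kappa_p$ when $\psi(x)=|x|^p$.

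For any two integrable laws, the quantile coupling is optimal for all costs simultaneously [Ma, Theorem 8.1]. Thus $\kappa_\psi=E\psi(D)$, where $D=F_S^{-1}-F_G^{-1}$ is regarded as a random variable on $(0,1)$.

Set $L_p=B^{-2}\sum E|X_i|^{p+2}$, and let $c_p$ be the best constant in $\kappa_p\le c_pL_p$.

### Previous results

Rio [R1] proved that $c_p<\infty$ for $1<p\le2$, and Bobkov [Bo] did so for $p>2$. Goldstein [Go] proved $c_1\le1$.

Dedecker, Merlevède and Rio [DMR] treat i.i.d. summands and costs with concave derivative. Let $\psi_x(t)=t^2/4$ for $|t|\le2x$, and $\psi_x(t)=x|t|-x^2$ otherwise. Their main theorem states that

$$
\sqrt{\kappa_{\psi_x}}\le\sqrt{C_0+0.64584\,\sigma^{-2}E\big[|X|^3\min(|X|,8x)\big]}+0.968\,\sigma^{-2}|EX^3|,\tag{1}
$$

where $C_0=3.0376\,\sigma^2+\sigma^{-4}\big(0.6(E|X|^3)^2+1.6917(EX^3)^2\big)$. They deduce that costs $\varphi$ in their class stay bounded in $n$ when $E[X^2\varphi(X)]<\infty$, and that $\kappa_2\le46.6\,L_2$. They conjecture that the constant in Rio's inequality is less than 1.

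Three later results are relevant.

- Fang, Su, Wang and Wang [FSWW, Theorem 2.1] prove a multivariate bound. In dimension one it reads $\kappa_2\le4L_2+12B^{-2}\sum\sigma_i^4$, so $c_2\le16$.
- Laha and Austern [LA, Theorem 2.1] prove explicit coupling inequalities for statistics with bounded differences. For i.i.d. summands in an interval of length $\ell$, their result gives $P(D\ge8\ell^2\sigma^{-1}(t+1))\le e^{-t}/\sqrt{\pi t}$ in a range of $t$.
- Jirak [J, Theorem 2.11] shows that the cost $|x|^q\log(e+|x|)$ stays bounded if $q\ge2$ and $E|X|^{q+2}<\infty$, even under weak dependence. He attributes the i.i.d. case $1<q\le2$ to Rio, and shows that the logarithm cannot be enlarged under this moment condition.

### New results

Let $Y$ be a random variable whose law is given by

$$
Ef(Y)=\frac1{B^2}\sum_{i=1}^nE\Big[X_i^2\int_0^1f(uX_i)\,du\Big].\tag{2}
$$

In particular, $E|Y|^p=L_p/(p+1)$.

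**Theorem 1.** *If $\varphi$ is a cost whose derivative is concave on $(0,\infty)$, then*

$$
\kappa_\varphi\le E\varphi(2Y)\le\frac4{3B^2}\sum_{i=1}^nE[X_i^2\varphi(X_i)].
$$

*In particular, $c_p\le2^p/(p+1)$ for $1\le p\le2$, and*

$$
\kappa_{\psi_x}\le B^{-2}\sum_{i=1}^nE\big[|X_i|^3\min(|X_i|/3,\,x)\big].\tag{3}
$$

Compared with (1), inequality (3) removes both $C_0$ and the skewness term, and reduces the remaining term by a factor of at least 1.9. At $p=1$, Theorem 1 recovers Goldstein's constant.

**Theorem 2.** *Let $q$ be the nonincreasing rearrangement of $|Y|$ on $(0,1)$. For every cost $\psi$,*

$$
\kappa_\psi\le\int_0^1\psi\Big(q(u)+\int_u^1\frac{q(v)}v\,dv\Big)du.
$$

*In particular, $c_p\le(p+1)^{p-1}$ for every $p\ge1$. If $|X_i|\le M$ for all $i$, then*

$$
\kappa_\psi\le\int_0^\infty\psi(Mt)e^{-t}dt\qquad\text{and}\qquad P\big(|D|\ge M(t+1)\big)\le e^{-t}\quad(t\ge0).\tag{4}
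$$

For sums, (4) replaces the scale $8\ell^2/\sigma\ge16\ell$ of [LA, Theorem 2.1] by $M\le\ell$, with no dependence on the variance.

**Theorem 3.** *We have*

$$
\kappa_2\le\frac{3+\sqrt5}{6}\,L_2 .
$$

Hence $c_2<0.873$, which proves the conjecture of [DMR] for $p=2$. A single Rademacher variable shows that $c_2\ge2-2\sqrt{2/\pi}>0.404$. We do not settle the conjecture for $1<p<2$; there Theorem 1 gives $c_p<4/3$.

**Theorem 4.** *Let the $X_i$ be i.i.d. copies of a centered variable $X$ with variance 1. Let $\psi\not\equiv0$ be a cost such that, for some $1<p\le r<\infty$, the function $\psi(x)/x^p$ is nondecreasing and $\psi(x)/x^r$ is nonincreasing on $(0,\infty)$. Then $\sup_n\kappa_\psi<\infty$ if and only if*

$$
P(|X|>x)=O\Big(\frac{\log x}{x^2\psi(x)}\Big)\qquad(x\to\infty).\tag{5}
$$

Thus, for $p>1$, the rate $n^{-1/2}$ holds in the Wasserstein distance of order $p$ exactly when $P(|X|>x)=O(x^{-p-2}\log x)$. Not even a weak moment of order $p+2$ is needed. That weak moment is instead the exact condition for the cost $|x|^p\log(e+|x|)$ considered by Rio and Jirak.

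The main new tool is Proposition 7, which controls the quantile coupling of the zero-biased sum at every level.

**Conventions.** We write $\Phi$ and $\gamma$ for the standard normal distribution function and density, and $Z$ for a standard normal variable. In Sections 2–6 we assume $B=1$, by scaling. We also assume $E|X_i|^3<\infty$, since otherwise the bounds of Theorems 1–3 are infinite for nonzero costs.

## 2. Two facts about zero biasing

Let $X$ be centered, with law $\mu$, variance $\sigma^2>0$ and finite third moment. Its zero-bias law $\mu^*$, introduced by Goldstein and Reinert [GR], has density $\sigma^{-2}E[X;X>y]$. It is characterized by $E[Xf(X)]=\sigma^2\int f'\,d\mu^*$ for Lipschitz $f$.

The construction of $X^*$ in the next lemma is from [GR]. We also use the reflected point $\eta$.

**Lemma 5.** *Let $(A,A')$ have law $(a-a')^2\mu(da)\mu(da')/(2\sigma^2)$, and let $U$ be an independent uniform variable on $(0,1)$. Put*

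$$X^*=UA+(1-U)A',\qquad\eta=(1-U)A+UA'.$$

*Both variables have law $\mu^*$, and for Lipschitz $f$,*

$$Ef(X^*)-Ef(X)=E[\eta f'(X^*)].$$

*Proof.* Let $X'$ be an independent copy of $X$. Then

$$2\sigma^2Ef'(X^*)=E[(X-X')(f(X)-f(X'))]=2E[Xf(X)].$$

So $X^*\sim\mu^*$, and $\eta\sim\mu^*$ by symmetry. Let $F$ be a primitive of $f$. Since $\eta=A+A'-X^*$, integration by parts gives

$$
\begin{aligned}
2\sigma^2E[\eta f'(X^*)]&=E\Big[(X-X')\int_{X'}^X(X+X'-y)f'(y)\,dy\Big]\\
&=E\big[(X-X')\big(X'f(X)-Xf(X')+F(X)-F(X')\big)\big]\\
&=-2\sigma^2Ef(X)+2\sigma^2Ef(X^*).\qquad\square
\end{aligned}
$$

Take independent pairs $(X_i^*,\eta_i)$ as in Lemma 5. The variable $V_i=F_{X_i^*}(X_i^*)$ is uniform, and we realize $X_i$ as $F_{X_i}^{-1}(V_i)$. Let $I$ be an independent index with $P(I=i)=\sigma_i^2$. Set

$$Y=X_I^*,\qquad\eta=\eta_I,\qquad R=S-X_I,\qquad W=R+Y.$$

Both $Y$ and $\eta$ have the law (2). Conditioning on all summands but one gives, for Lipschitz $f$,

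$$E[Sf(S)]=Ef'(W),\tag{6}$$

$$Ef(W)-Ef(S)=E[\eta f'(W)].\tag{7}$$

By (6), $W$ has the bounded density $p_W(x)=E[S;S>x]$.

Let $Q,Q_*,Q_0$ be the quantile functions of $S,W,Z$, so that $D=Q-Q_0$. Define

$$b(w)=w-\Phi^{-1}(F_W(w)).$$

Then $b(Q_*)=Q_*-Q_0$. We abbreviate $b(W)$ to $b$.

**Lemma 6.** *For every cost $\psi$, we have $\int_0^1\psi(Q_*-Q)\le E\psi(Y)$.*

*Proof.* It suffices to find, for a single summand, some coupling with $E\psi(X^*-X)\le E\psi(X^*)$. Using these couplings for all $i$ gives $E\psi(W-S)\le E\psi(Y)$, and the quantile coupling is optimal.

We use the standard decomposition of $\mu$ into centered two-point laws (see [P]). Put $m=EX_+$. For $0<r<m$, let

$$
\beta(r)=\sup\{y\ge0:E[X;X>y]>r\},\qquad
\alpha(r)=\sup\{y\ge0:E[-X;X<-y]>r\}.
$$

These functions are positive and nonincreasing. Put $\alpha(m)=\beta(m)=0$ and $\ell=\alpha+\beta$.

The maps $\beta$ and $-\alpha$ send Lebesgue measure on $(0,m)$ to the restrictions of $|x|\mu(dx)$ to the two half-lines. This has two consequences.

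- The law $\mu$ is the mixture of the centered laws on $\{-\alpha(r),\beta(r)\}$, with mixing law $\pi=\frac{\ell}{\alpha\beta}\,dr+P(X=0)\delta_m$.
- The law $\mu^*$ is the mixture of the uniform laws on $[-\alpha(r),\beta(r)]$, with mixing law $\pi^*=\sigma^{-2}\ell\,dr$.

The density $d\pi^*/d\pi=\alpha\beta/\sigma^2$ is nonincreasing. We can therefore couple $r\sim\pi$ and $r^*\sim\pi^*$ so that $r^*\le r$. Put $c=\ell(r)/\ell(r^*)\in[0,1]$ and $\theta=\alpha(r)/\ell(r)$, with $\theta=0$ if $r=m$. For an independent uniform $U$, define

$$
\begin{aligned}
X&=\ell(r)\big(1_{\{U>1-\theta\}}-\theta\big),\\
X^*&=\ell(r^*)U-\alpha(r^*),\\
X^{**}&=\ell(r^*)\big(U+\theta-1_{\{U>1-\theta\}}\big)-\alpha(r^*).
\end{aligned}
$$

Then $X\sim\mu$. Both $X^*$ and $X^{**}$ have law $\mu^*$, because $U+\theta$ modulo 1 is uniform. Finally, $X^*-X=(1-c)X^*+cX^{**}$. Given $(r,r^*)$, the variables $X^*$ and $X^{**}$ have the same law, so convexity gives $E\psi(X^*-X)\le E\psi(X^*)$. $\square$

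## 3. An inequality at every level

**Proposition 7.** *For every $t\ge0$,*

$$
E(b-t)_+\le E[\eta;\,b>t],\qquad E(-b-t)_+\le E[-\eta;\,b<-t].
$$

*Proof.* We use only (6) and (7), which also hold for $(-S,-W,-\eta)$. It is therefore enough to prove the first inequality. Both of its sides are right-continuous in $t$, so we may exclude the at most one value of $t$ with $\Phi(-t)=F_W(0)$. Put

$$H(x)=\Phi(x-t)-F_W(x),\qquad O=\{H>0\},\qquad K(x)=\int_0^x1_O(y)\,dy.$$

The function $H$ is bounded, Lipschitz and integrable, and $H(0)\ne0$. The quantile coupling gives

$$E(b-t)_+=\int H_+=\int K'H=EK(W)-EK(Z+t).$$

Also $\{b>t\}=\{W\in O\}$ almost surely. By (7),

$$E[\eta;\,b>t]=EK(W)-EK(S).$$

It remains to prove that $EK(S)\le EK(Z+t)$.

Let $f(x)=K(x)/x$, so that $0\le f\le1$. Since $H(0)\ne0$, the function $f$ is constant and equal to $1_O$ near 0. It is Lipschitz, and $xf'=1_O-f$ almost everywhere. Consider

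$$N=H_+-fH=(1_O-f)H.$$

This function is nonnegative, bounded and Lipschitz, and it vanishes near 0. Almost everywhere,

$$N'=(1_O-f)H'-f'H=xf'H'-N/x.$$

Since $H'(x)=\gamma(x-t)-p_W(x)$, integration by parts gives

$$
Ef'(Z+t)-Ef'(W)=\int f'H'=\int\Big(\frac{N'}x+\frac N{x^2}\Big)dx=2\int\frac N{x^2}\,dx\ge0.
$$

By (6) and Gaussian integration by parts,

$$
EK(S)=Ef'(W)\le Ef'(Z+t)=E[Zf(Z+t)]=EK(Z+t)-tEf(Z+t).
$$

As $t\ge0$ and $f\ge0$, this completes the proof. $\square$

## 4. Proof of Theorem 1

For $a>0$, let $\varphi_a$ be the cost with derivative $\max(-a,\min(x,a))$. A nonnegative, nondecreasing, concave function on $(0,\infty)$ has the form $k_0+k_1x+\int\min(x,a)\,\nu(da)$, with $k_0,k_1\ge0$ and $\nu$ a positive measure. Hence

$$\varphi(x)=k_0|x|+k_1x^2/2+\int\varphi_a(x)\,\nu(da).$$

Moreover, $\varphi_a(x)/a\uparrow|x|$ as $a\downarrow0$, and $\varphi_a(x)\uparrow x^2/2$ as $a\uparrow\infty$. So it suffices to prove $E\varphi(D)\le E\varphi(2Y)$ for $\varphi=\varphi_a$. Write $g=\varphi_a'$.

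Adding the two inequalities of Proposition 7 and integrating over $t\in[0,a/2]$ gives

$$\tfrac12E\varphi(2b)\le E[\eta g(2b)].\tag{8}$$

**A transport potential.** We use a Kantorovich potential at the midpoint of the transport from $S$ to $Z$. The functions $Q$ and $Q_0$ are nondecreasing, so $Q-Q_0$ is a 2-Lipschitz function of $(Q+Q_0)/2$. Extend this function to a 2-Lipschitz function $\delta$ on $\mathbb R$, and put

$$h(x)=\int_0^xg(\delta(y))\,dy.$$

Fix $m,w\in\mathbb R$. Put $s=m+\delta(m)/2$ and $c=w-m+(\delta(m)+\delta(w))/2$. We claim that

$$h(s)-h(m)\ge\tfrac12\varphi(\delta(m)),\tag{9}$$

$$h(w)-h(m)\le\varphi(c)-\tfrac12\varphi(\delta(m))-\tfrac12\varphi(\delta(w)).\tag{10}$$

If $s\ge m$, then $\delta(y)\ge2(s-y)$ on $[m,s]$. If $s<m$, then $\delta(y)\le2(s-y)$ on $[s,m]$. In either case, applying the nondecreasing function $g$ and integrating gives (9).

For (10), consider the two lines $\delta(m)+2(y-m)$ and $\delta(w)+2(w-y)$. They meet between $m$ and $w$, at height $c$. If $w\ge m$, then $\delta$ lies below both lines on $[m,w]$. If $w<m$, it lies above both on $[w,m]$. Apply $g$ and integrate from $m$ to $w$, using the first line up to the meeting point and the second line after it. This gives (10).

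Now take $m=(Q(u)+Q_0(u))/2$ and $w=Q_*(u)$. Then $s=Q(u)$, $\delta(m)=D(u)$ and $c=b(w)+\delta(w)/2$. Subtract (9) from (10) and integrate over $u$:

$$
E\varphi(D)\le E\Big[\varphi\big(b+\tfrac12\delta(W)\big)-\tfrac12\varphi(\delta(W))\Big]-\big(Eh(W)-Eh(S)\big).
$$

All terms are integrable, since $\varphi$, $h$ and $\delta$ are Lipschitz. By (7), the last difference equals $E[\eta g(\delta(W))]$. Write $x=2b$ and $y=\delta(W)$. Together with (8), we obtain

$$
E\varphi(D)\le E\Big[\eta\big(g(x)-g(y)\big)+\varphi\Big(\frac{x+y}2\Big)-\frac{\varphi(x)+\varphi(y)}2\Big].\tag{11}
$$

**A pointwise bound.** Let $\Gamma$ be the intersection of $[-a,a]$ with the interval between $x$ and $y$. Its length is $l=|g(x)-g(y)|\le2a$. Since $\varphi''=1_{[-a,a]}$ almost everywhere,

$$
\frac{\varphi(x)+\varphi(y)}2-\varphi\Big(\frac{x+y}2\Big)=\frac12\int_\Gamma\min(|v-x|,|v-y|)\,dv\ge\frac{l^2}8.
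$$

The last step holds because the minimum is at least the distance from $v$ to the endpoints of $\Gamma$. The integrand in (11) is therefore at most

$$\sup_{0\le l\le2a}\big(|\eta|\,l-l^2/8\big)=\varphi_a(2\eta).$$

Since $\eta$ has the law of $Y$, the first inequality of the theorem follows.

For any $\varphi$ in the theorem, $\varphi'(x)/x$ is nonincreasing on $(0,\infty)$. So $v\mapsto\varphi(\sqrt v)$ is concave, and

$$\int_0^1\varphi(2ux)\,du\le\varphi(2x/\sqrt3)\le\tfrac43\varphi(x).$$

This gives the second inequality. The bound on $c_p$ follows from $E|Y|^p=L_p/(p+1)$. Inequality (3) follows from (2) and $\psi_x(t)\le\min(t^2/4,x|t|)$. $\square$

## 5. Proof of Theorem 2

For an integrable variable $V$, let $q_V$ be the nonincreasing rearrangement of $|V|$. For a function $k$ on $(0,1)$, write $\bar k(u)=u^{-1}\int_0^uk$. We use three classical facts of Hardy, Littlewood and Pólya:

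- $\bar q_{V+V'}\le\bar q_V+\bar q_{V'}$;
- $E[|V|;A]\le u\,\bar q_V(u)$ whenever $P(A)\le u$;
- $\bar q_V\le\bar q_{V'}$ if and only if $E\psi(V)\le E\psi(V')$ for every cost $\psi$.

Proposition 7 gives $E(|b|-t)_+\le E[|\eta|;|b|>t]$. Taking $t=0$, and then $t=q_b(u)$, yields

$$\bar q_b(1)\le\bar q(1),\qquad\bar q_b(u)-q_b(u)\le\bar q(u).$$

Since $-u\bar q_b'(u)=\bar q_b(u)-q_b(u)$ almost everywhere,

$$\bar q_b(u)\le\bar q(1)+\int_u^1\frac{\bar q(v)}v\,dv.$$

Put $k(u)=\int_u^1q(v)\,dv/v$. By Fubini's theorem, $\bar k=k+\bar q$. Hence $\bar k(1)=\bar q(1)$ and $\bar k'(u)=-\bar q(u)/u$, so the last display says that $\bar q_b\le\bar k$.

Lemma 6 gives $\bar q_{Q-Q_*}\le\bar q$. As $D=(Q-Q_*)+(Q_*-Q_0)$, we get $\bar q_D\le\overline{q+k}$. The function $q+k$ is nonincreasing, so the main inequality follows from the third fact.

Hardy's inequality $\|k\|_p\le p\|q\|_p$ gives

$$\kappa_p\le(p+1)^pE|Y|^p=(p+1)^{p-1}L_p.$$

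If $|X_i|\le M$, then (2) gives $q(u)\le M(1-u)$, and hence $q(u)+k(u)\le M\log(1/u)$. This is the first bound in (4). Applying it to $\psi(x)=(|x|/M-t)_+$ gives the second. $\square$

## 6. Proof of Theorem 3

The idea of smoothing a sum so that it has a Stein coefficient comes from Chatterjee [C] and Bhattacharjee and Goldstein [BG]. Here Lemma 5 supplies a coefficient with small variance.

Assume $L_2<\infty$. Put $\lambda^2=EY^2=L_2/3$ and $s=E\sigma_I^2$. Given $I$, the variable $R$ is centered, has variance $1-\sigma_I^2$, and is independent of $(X_I,Y,\eta)$. In particular,

$$EW^2=1-s+\lambda^2.\tag{12}$$

We will use the following consequence of Fubini's theorem. If $V,V'\in L^2$, $EV=0$ and $f$ is Lipschitz, then

$$E[Vf(V')]=\int f'(x)\,E[V;V'>x]\,dx.\tag{13}$$

**Step 1: a lower bound for two correlations.** Let

$$J(u)=\int_u^1Q\ge0,\qquad J_0(u)=\int_u^1Q_0=\gamma(Q_0(u)).$$

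Applying (13) to the quantile couplings gives

$$\int_0^1QQ_0=\int J(\Phi(z))\,dz=\int_0^1\frac J{J_0},\qquad\int_0^1Q_*Q_0=\int J_0(F_W(x))\,dx.$$

Substitute $u=F_W(x)$ in $\int_0^1 J/J_0$ and use the arithmetic–geometric mean inequality. With $\tau(x)=J(F_W(x))/p_W(x)$ on $\{p_W>0\}$, we obtain

$$\int_0^1QQ_0+\int_0^1Q_*Q_0\ge2\int\sqrt{J(F_W)\,p_W}\,dx=2E\sqrt{\tau(W)}.\tag{14}$$

**Step 2: a lower bound for $\tau$.** Let $f$ be nondecreasing and Lipschitz. The event $\{W>x\}$ has probability $1-F_W(x)$, so $E[S;W>x]\le J(F_W(x))$. By (13),

$$E[Sf(W)]\le E[\tau(W)f'(W)].\tag{15}$$

We split $S=R+X_I$. Lemma 5, applied conditionally on $(I,R)$, gives

$$E[Rf(W)]=E[Rf(S)]+E[R\eta f'(W)].$$

Moreover,

$$E[Rf(S)]=\sum_j(1-\sigma_j^2)E[X_jf(S)]=E[(1-\sigma_I^2)f'(W)].$$

Therefore

$$E[Rf(W)]=E[(1-\sigma_I^2+R\eta)f'(W)].\tag{16}$$

For the other part, let $J_i(u)=\int_u^1F_{X_i}^{-1}$. This function is concave and vanishes at 0 and 1. It attains its maximum $m_i=E(X_i)_+$ at $u_i=P(X_i\le0)\in(0,1)$. Hence

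$$J_i\ge m_i\Lambda_i,\qquad\text{where }\Lambda_i(u)=\min\Big(\frac u{u_i},\frac{1-u}{1-u_i}\Big).$$

The density $p_i$ of $X_i^*$ satisfies $\sigma_i^2p_i\le m_i$. Recall that $X_i$ and $X_i^*$ are quantile-coupled through $V_i$. Thus

$$E[X_i;X_i^*>y]=J_i(F_{X_i^*}(y))\ge\sigma_i^2p_i(y)\,\Lambda_i(F_{X_i^*}(y)).$$

Put $\omega_i=1-\Lambda_i(V_i)$, which is uniform on $(0,1)$. Applying (13) conditionally on $(I,R)$ gives

$$E[X_If(W)]\ge E[\sigma_I^2(1-\omega_I)f'(W)].\tag{17}$$

The function $f'$ can be any bounded nonnegative measurable function. So (15)–(17) imply

$$\tau(W)\ge1+E[\varepsilon\mid W],\qquad\text{where }\varepsilon=R\eta-\sigma_I^2\omega_I.$$

We have $E\varepsilon=-s/2$. Since $E\eta_i^2=EX_i^4/(3\sigma_i^2)\ge\sigma_i^2/3$, we also have

$$E\varepsilon^2=\sum_i\sigma_i^2\Big((1-\sigma_i^2)E\eta_i^2+\frac{\sigma_i^4}3\Big)\le\lambda^2.$$

**Step 3: conclusion.** For every real $x$,

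$$\sqrt{(1+x)_+}\ge1+x/2-x^2/2.$$

Indeed, for $x<-1$ the right side is negative. For $x=v^2-1$ with $v\ge0$, the difference of the two sides is $v(v-1)^2(v+2)/2$. By Step 2 and conditional Jensen,

$$E\sqrt{\tau(W)}\ge1-s/4-\lambda^2/2.$$

Combining this with (12) and (14) gives

$$\|Q-Q_0\|_2^2+\|Q_*-Q_0\|_2^2\le3+EW^2-4E\sqrt{\tau(W)}\le3\lambda^2.$$

Put $d=\|Q-Q_0\|_2=\sqrt{\kappa_2}$. By Lemma 6, $\|Q_*-Q_0\|_2\ge d-\lambda$. So either $d\le\lambda$ or $d^2+(d-\lambda)^2\le3\lambda^2$. In both cases $d\le\frac{1+\sqrt5}2\lambda$. Squaring and using $\lambda^2=L_2/3$ proves the theorem. $\square$

## 7. Proof of Theorem 4

Write $S_n$ and $D_n$ for $S$ and $D$. Constants may depend on $\psi$ and on the law of $X$, but not on $n$. We use repeatedly that $\psi(kx)\le k^r\psi(x)$ for $k\ge1$.

### Necessity

Suppose $\sup_nE\psi(D_n)<\infty$. Put $x_n=\sqrt{32r\,n\log n}$ and $\pi_n=P(|X|>x_n)$. For large $n$ we have $\psi(x_n)\le\psi(1)n^r$, and so

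$$
P(|S_n|>x_n/2)\le P(\sqrt n|Z|>x_n/4)+P(|D_n|>x_n/4)\le2n^{-r}+\frac C{\psi(x_n/4)}\le\frac{C'}{\psi(x_n)}.
$$

Each event $A_i=\{|X_i|>x_n,\ |S_n-X_i|\le x_n/2\}$ implies $|S_n|>x_n/2$. By Chebyshev's inequality, $P(A_i)\ge\pi_n(1-4n/x_n^2)$ and $n\pi_n\to0$. Also $P(A_i\cap A_j)\le\pi_n^2$ for $i\ne j$. Bonferroni's inequality now gives $P(|S_n|>x_n/2)\ge n\pi_n/2$ for large $n$.

Hence $\pi_n\le C/(n\psi(x_n))$. Since $n\asymp x_n^2/\log x_n$ and $x_{n+1}/x_n\to1$, condition (5) follows.

### Sufficiency

We combine truncation, Cramér's change of measure and quantile inversion. This route goes back to the Komlós–Major–Tusnády construction and is also used in [J]. The truncation level is a small multiple of $\sqrt{n\log n}$.

Assume (5). Since $\psi(x)\ge\psi(1)x^p$ for $x\ge1$, we have $E|X|^{3+2\delta}<\infty$ with $\delta=(p-1)/4$. Summing (5) over dyadic intervals gives

$$E[\psi(X);|X|>y]\le Cy^{-2}\log y\qquad(y\ge2).\tag{18}$$

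In particular, the cost is finite for each $n$, so we may take $n$ large. Put

$$A=1+\sqrt{8r},\qquad y_n=\frac\delta{4A}\sqrt{n\log n},\qquad X_i'=X_i1_{\{|X_i|\le y_n\}},\qquad X_i''=X_i-X_i'.$$

Let $v_n^2=\operatorname{Var}X_1'$, $\xi_i=(X_i'-EX_i')/v_n$ and $T_n=\sum\xi_i$. Couple $Z$ to $T_n$ by the quantile coupling. Then

$$S_n-\sqrt nZ=\sum_iX_i''+nEX_1'+(v_n-1)\sqrt nZ+v_n(T_n-\sqrt nZ).\tag{19}$$

It suffices to bound the expected cost of each of these four terms.

**The first three terms.** Let $N$ be the number of nonzero $X_i''$, and let $N'$ be their number among $i\ge2$. The variable $N'$ is binomial with mean at most $n/y_n^2\to0$, so its moments are bounded. Since $\psi(\sum X_i'')\le N^r\sum\psi(X_i'')$, inequality (18) gives

$$E\psi\Big(\sum_iX_i''\Big)\le n\,E\psi(X_1'')\,E(1+N')^r=O(1).$$

The finite third moment gives $n|EX_1'|=O(n/y_n^2)=O(1)$ and $\sqrt n|1-v_n|=O(\sqrt n/y_n)=O(1)$. This handles the second and third terms.

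**The last term.** As $\psi(x)\le\psi(1)(1+|x|^r)$, it is enough to show that $E|T_n-\sqrt nZ|^r=O(1)$.

We have $|\xi_1|\le2y_n$ and $E|\xi_1|^{3+2\delta}\le C$. Let $|t|\le A\sqrt{(\log n)/n}$. Then $e^{|t\xi_1|}\le n^{\delta/2}$ always, and $e^{|t\xi_1|}\le2$ when $|\xi_1|\le n^{1/4}$. Hence

$$E\big[|\xi_1|^3e^{|t\xi_1|}\big]\le2E|\xi_1|^3+E|\xi_1|^{3+2\delta}\le C.$$

So the exponentially tilted laws have uniformly bounded third absolute moments, and $\Lambda(t)=\log Ee^{t\xi_1}$ has a bounded third derivative in this range.

Let $0\le x\le A\sqrt{\log n}$, and tilt each summand with $t=x/\sqrt n$. Taylor's formula gives $n\Lambda(t)=x^2/2+O(x^3/\sqrt n)$. Under the tilted law $\tilde P$, the variable $V=T_n/\sqrt n-x$ has mean $O(x^2/\sqrt n)$ and variance $1+O(x/\sqrt n)$. By the Berry–Esseen theorem, its Kolmogorov distance to $Z$ is $O((1+x^2)/\sqrt n)$.

The function $v\mapsto e^{-xv}1_{\{v>0\}}$ has total variation at most 2. Therefore

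$$
\begin{aligned}
P(T_n>x\sqrt n)&=e^{n\Lambda(t)-x^2}\,\tilde E[e^{-xV};V>0]\\
&=\Big(1+O\Big(\frac{x^3}{\sqrt n}\Big)\Big)\Big(1-\Phi(x)+O\Big(\frac{(1+x^2)\gamma(x)}{\sqrt n}\Big)\Big).
\end{aligned}
$$

The same argument applies to $-T_n$. Since $x(1-\Phi(x))\le\gamma(x)$, the distribution function $F_n$ of $T_n/\sqrt n$ satisfies

$$|F_n(x)-\Phi(x)|\le C(1+x^2)\gamma(x)/\sqrt n\qquad(|x|<A\sqrt{\log n}).\tag{20}$$

Let $|z|\le(A-1)\sqrt{\log n}$ and $\theta=C_1(1+z^2)/\sqrt n$. For fixed $C_1$ we have $\theta(1+|z|)\to0$ uniformly. So on $[z-\theta,z+\theta]$, both $\gamma(x)$ and $1+x^2$ are within a factor $1+o(1)$ of their values at $z$. Taking $C_1=2C$ in (20) gives, for large $n$,

$$F_n(z-\theta)<\Phi(z)<F_n(z+\theta).$$

Thus $|T_n-\sqrt nZ|\le C_1(1+Z^2)$ on the event $\{|Z|\le(A-1)\sqrt{\log n}\}$.

The complementary event has probability at most $2n^{-4r}$, and $|T_n|\le2ny_n\le n^2$. By the Cauchy–Schwarz inequality, it contributes $O(n^{2r}\cdot n^{-2r})=O(1)$ to $E|T_n-\sqrt nZ|^r$. This bounds the last term of (19) and completes the proof. $\square$
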